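\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,float,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tran}{\mathsf{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\bk}{\bar\kappa}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof of the Gap Between SDD and PSD Systems\\ in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the task of estimating one coordinate of a solution $x^*$ to a
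sparse, well-conditioned $n\times n$ linear system $Sx=b$, up to error
$\eps\norm{x^*}_\infty$. Andoni, Krauthgamer and Pogrow [ITCS 2019] proved that
polylogarithmic time suffices if $S$ is symmetric diagonally dominant (SDD),
while some positive semidefinite (PSD) matrices force $n^{\Omega(1)}$ probes
into $b$. Their lower bound rests on high-girth expanders and on a
probabilistic analysis of signed walks.

We give a one-page elementary proof of this lower bound. The matrix is defined
by a single rooted tree, and the hard inputs are explicit $0/1$ vectors with
disjoint supports, whose solutions are indicators of subtrees. The proof also
gives a better exponent: $\Omega(n^{1/6})$ probes for sparsity $129$ and
condition number below $3$, and an exponent approaching $1/2$ for larger
constant sparsity. A short analysis of the SDD solver completes the separation.
\end{abstract}

\section{Introduction}

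When only one unknown of a large linear system is of interest, one may hope to
estimate it without reading the whole system. Andoni, Krauthgamer and
Pogrow~\cite{AKP19} showed that the answer depends on the type of matrix. For
SDD matrices, meaning symmetric matrices with $S_{ii}\ge\sum_{j\ne i}|S_{ij}|$
in every row, a few short random walks suffice when the condition number is
small. For the wider class of PSD matrices, even constant sparsity and constant
condition number do not rule out a polynomial lower bound.

Nearly all the difficulty of this separation lies in the lower bound. The
permitted error is proportional to $\norm{x^*}_\infty$, so the proof has to
control every coordinate of the solution, and in~\cite{AKP19} this takes several
pages of estimates. Our contribution is a construction in which the whole
solution can be written down, so that these estimates are not needed.

\paragraph{Problem Formulation.}
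The input consists of a matrix $S\in\R^{n\times n}$, a vector $b$ in its range,
and an index $u\in[n]$. A solution $x^*$ of $Sx=b$ is fixed independently of $u$,
and a randomized algorithm should output, with good probability, a number
$\hat x_u$ satisfying $|\hat x_u-x^*_u|\le\eps\norm{x^*}_\infty$. In the lower
bound the algorithm knows $S$ in advance and pays only for \emph{probes}, each
of which reveals one adaptively chosen coordinate of $b$.

\paragraph{Basic Notation.}
A matrix has \emph{sparsity} at most $d$ if no row or column has more than $d$
non-zero entries. For a PSD matrix $S$, the \emph{condition number} $\kappa(S)$
is its largest eigenvalue divided by its smallest positive one, and $S^+$ is its
pseudo-inverse. We write $\norm{A}$ for the spectral norm, $\norm{b}_0$ for the
number of non-zero coordinates of $b$, and $e_v$ for a standard basis vector.

\subsection{Our Results}

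\paragraph{Lower Bound for PSD Matrices.}
Our main result is a new proof of~\cite[Theorem 1.2]{AKP19}, in the following
stronger form.

\begin{thm}[Lower Bound for PSD Systems, see Section~\ref{sec:psd}]
\label{thm:psd}
For each $n\ge128$ there are a positive definite matrix $S\in\R^{n\times n}$, of
sparsity at most $129$ and with $\kappa(S)<3$, and an index $u\in[n]$, for which
the following holds. If a randomized algorithm satisfies
\[
  \Pr\Big[\,|\hat x_u-x^*_u|\le\tfrac15\norm{x^*}_\infty\Big]\ge\tfrac67,
  \qquad\text{where } x^*=S^{-1}b,
\]
on every input $b\in\{0,1\}^n$, then on one of these inputs it makes at least
$\frac14n^{1/6}$ probes in expectation, and hence also in the worst case.
\end{thm}

The bound in~\cite{AKP19} is $n^{\Omega(1/d^2)}$ probes for a constant sparsity
$d$, with the same accuracy and success probability and with $\kappa(S)\le3$.
Our exponent does not deteriorate with $d$. It can in fact be made to approach
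$1/2$ as $d$ grows, and the accuracy $\frac15$ can be replaced by any $\eps<1$;
see the remarks in Section~\ref{sec:psd}.

\paragraph{Algorithm for SDD Matrices.}
For the other half of the separation, Theorem~\ref{thm:sdd} recovers the SDD
solver of~\cite[Theorem 5.1]{AKP19}, including its special case for Laplacians.
The algorithm is essentially theirs, with a shorter analysis. A remark after the
proof reduces the running time from cubic to quadratic in the condition number,
up to logarithmic factors. We do not revisit the separate lower bound on this
dependence~\cite[Theorem 1.3]{AKP19}.

\subsection{Technical Outline}

\paragraph{Lower Bound.}
Take a tree in which each internal vertex has $64$ children, and let $C$ be the
operator that replaces the value at a vertex by the sum over its children. Its
spectral norm is only $\sqrt{64}=8$, so $M=I-\frac1{32}C$ is well conditioned.
Now pick a subtree that keeps $32$ children of each of its internal vertices.
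The matrix $M$ maps the indicator of this subtree to the indicator of its
leaves. To obtain a PSD matrix we pass to $S=M^\tran M$. The key point is that
this leaves the right-hand side unchanged, because $M^\tran$ fixes every vector
supported on leaves.

A tree of depth $h$ contains $2^h$ such subtrees with disjoint sets of leaves.
Each of them makes the solution at the root equal to $1$, whereas $b=0$ makes it
$0$. A solver must therefore search through $2^h$ disjoint parts of $b$.

\paragraph{Algorithm.}
We write the system as $(I-W)x=c$, where $W$ is the matrix of a signed random
walk, and add up the values of $c$ along a walk of length $s$. The expectation
of this sum telescopes to $x^*_u-(W^sx^*)_u$, so one norm estimate bounds the
bias.

\subsection{Related Work}

The closest work is~\cite{AKP19}, and we know of no other proof of its PSD lower
bound. That proof superimposes two high-girth expanders with opposite signs, so
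that their union looks like a tree around $u$, and places slightly biased random
signs on a sphere around $u$. It then expands $S^{-1}$ in a power series, bounds
all coordinates of the solution by walk counts and concentration inequalities,
and reduces from detecting the bias of a coin. We keep two of its ideas: the
input sits on the leaves of a tree, and the spectral norm is about the square
root of the degree. The matrix $M^\tran M$ and its exact $0/1$ solutions replace
the rest.

Our last step is the standard block-sensitivity argument of Nisan~\cite{Nis91}.
Encoding a layered computation in the inverse of a matrix of the form $I-cU$ is
familiar from Harrow, Hassidim and Lloyd~\cite{HHL09}. Gr{\o}nlund and
Larsen~\cite{GL24} prove polynomial lower bounds for sampling from the solution
of a sparse system, one of them using glued trees. In their instances $b$ is
known, the matrix is hidden, and the bound on the condition number grows with
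$n$, so their results do not imply Theorem~\ref{thm:psd}.

Random-walk estimators for linear systems are due to von Neumann and Ulam
(see~\cite{FL50}), and the signed lazy walk used here is that of~\cite{AKP19}.
Feng, Li and Peng~\cite{FLP25} and Kwok, Wei and Yang~\cite{KWY26} extend
sublinear solvers to asymmetric diagonally dominant matrices. The latter paper
obtains time quadratic in the inverse spectral gap when $b\ge0$ and the
off-diagonal entries are non-positive. Our remark on quadratic time allows
arbitrary signs in an SDD system, using the classical martingale decomposition
that goes back to Gordin~\cite{Gor69}.

\subsection{Future Work}

We have not optimized the constants. It would be interesting to find, for each
sparsity and condition number, the exact exponent of $n$ in the number of probes.

\section{Lower Bound for PSD Matrices}
\label{sec:psd}

This section proves Theorem~\ref{thm:psd}. Let $h\ge1$ be the largest integer
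with $2\cdot64^h\le n$, and let $T$ be the complete $64$-ary tree of depth $h$,
with root $u$. It has fewer than $2\cdot64^h$ vertices. Add isolated vertices,
which have no parent and no children, to get the vertex set $[n]$. Define
$n\times n$ matrices $C$, $M$ and $S$ by
\[
  (Cx)_v=\sum_{w\text{ child of }v}x_w,
  \qquad M=I-\tfrac1{32}C,
  \qquad S=M^\tran M .
\]
We need two propositions. The first checks that $S$ is admissible, and the
second supplies the hard inputs.

\begin{prop}\label{prop:matrix}
The matrix $S$ is positive definite, has $\kappa(S)\le25/9$, and has sparsity at
most $129$.
\end{prop}

\begin{proof}
A vertex has at most $64$ children and at most one parent, so by Cauchy--Schwarz
$\norm{Cx}_2^2\le64\norm{x}_2^2$. Hence $\norm{\frac1{32}C}\le\frac14$, and for
every unit vector $x$,
\[
  x^\tran Sx=\norm{Mx}_2^2\in\big[(\tfrac34)^2,(\tfrac54)^2\big].
\]
Each row of $M$ is supported on one vertex and its children. Thus $S_{vw}\ne0$
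only if $w$ is $v$ itself, its parent, one of its children or one of its
siblings. These are at most $1+1+64+63=129$ vertices.
\end{proof}

\begin{prop}\label{prop:inputs}
There are vectors $b^a\in\{0,1\}^n$, indexed by $a\in\{0,1\}^h$ and with
pairwise disjoint supports, whose solutions $x^a=S^{-1}b^a$ satisfy
$x^a_u=\norm{x^a}_\infty=1$.
\end{prop}

\begin{proof}
At each internal vertex of $T$, mark $32$ of the edges to its children with $0$
and the other $32$ with $1$. The \emph{label} of a vertex of $T$ is the string
of marks on the path to it from the root. Let $T_a$ be the subtree of vertices
whose label is a prefix of $a$; it contains $u$. Let $x^a$ be the indicator of
$T_a$, and let $b^a$ be the indicator of the leaves with label $a$. The supports
of the $b^a$ are disjoint, so it only remains to check that $Sx^a=b^a$.

An internal vertex of $T_a$ has exactly $32$ children in $T_a$. A leaf of $T_a$,
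or a vertex outside $T_a$, has none. Therefore $Mx^a=b^a$. Next, $(C^\tran b^a)_w$
is the value of $b^a$ at the parent of $w$, or $0$ if $w$ has no parent. Since a
parent is never a leaf, $C^\tran b^a=0$. Hence $Sx^a=M^\tran b^a=b^a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:psd}]
Run the algorithm on the inputs $0$ and $b^a$ with the same random coins. On
input $0$ we have $x^*=0$, so the output is $0$ with probability at least $6/7$.
On input $b^a$ the output is at least $4/5$ with probability at least $6/7$, by
Proposition~\ref{prop:inputs}. So the two outputs differ with probability at
least $5/7$.

The two runs are identical unless the run on $0$ probes the support of $b^a$.
That run therefore probes each of these $2^h$ disjoint supports with probability
at least $5/7$. As $n<128\cdot64^h$, its expected number of probes is at least
\[
  \tfrac57\cdot2^h>\tfrac57\,(n/128)^{1/6}>\tfrac14\,n^{1/6}.
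\]
Together with Proposition~\ref{prop:matrix}, this proves the theorem.
\end{proof}

\paragraph{Remarks.}
\begin{enumerate}
\item For any accuracy $\eps<1$ and success probability $p>1/2$, the same
argument gives $(2p-1)2^h$ probes, since a correct output on $b^a$ is positive.
For $\eps=1$ the output $0$ is always correct.

\item Theorem~\ref{thm:psd} does not depend on the zero input having zero
tolerance. Pick an isolated vertex $z$ and add $e_z$ to every input in the proof.
As $Se_z=e_z$, all solutions now have $\norm{x^*}_\infty=1$, and the correct
outputs are at most $1/5$ on $e_z$ and at least $4/5$ on $b^a+e_z$.

\item For a fixed integer $q\ge2$, use $16q^2$ children, $q$ marks with $16q$
edges each, and $M=I-\frac1{16q}C$. Then $\norm{C}\le4q$, so again
$\kappa(S)\le25/9$. The sparsity is at most $32q^2+1$, and there are $q^h$
disjoint supports. This gives $\Omega_q(n^{\alpha})$ probes with
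$\alpha=\log q/\log(16q^2)$, which tends to $1/2$ as $q$ grows.
\end{enumerate}

\section{An SDD Solver}
\label{sec:sdd}

Let $S$ be an SDD matrix. A zero diagonal entry forces a zero row and column,
which we discard. Set
\[
  D=\diag(S_{11},\dots,S_{nn}),\qquad
  \tilde S=D^{-1/2}SD^{-1/2},\qquad
  x^*=D^{-1/2}\tilde S^{+}D^{-1/2}b ,
\]
and let $\Delta=\max_iS_{ii}/\min_iS_{ii}$. If $b$ is in the range of $S$, then
$D^{-1/2}b$ is in the range of $\tilde S$, and so $Sx^*=b$.

\begin{thm}[SDD Solver~\cite{AKP19}]\label{thm:sdd}
Let $S$ be SDD and let $b$ be in its range. Given $u\in[n]$, $\eps\in(0,1)$, and
upper bounds $\bk\ge\kappa(\tilde S)$ and $N\ge\max\{1,\Delta\norm{b}_0\}$,
Algorithm~\ref{alg:sdd} returns $\hat x_u$ such that
\[
  \Pr\Big[\,|\hat x_u-x^*_u|\le\eps\norm{x^*}_\infty\Big]\ge1-\tfrac1s,
  \qquad\text{where } s=\big\lceil2\bk\ln(4\bk\sqrt N/\eps)\big\rceil .
\]
Its running time is $O(f\eps^{-2}s^3\log s)$, where $f$ is the cost of one
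random-walk step in the weighted graph of $S$.
\end{thm}

For the Laplacian $L$ of a connected $d$-regular graph we have $x^*=L^+b$ and
$\kappa(\tilde S)=\kappa(L)$, and we may take $N=n$ and $f=O(d)$. This is the
Laplacian solver of~\cite[Theorem 1.1]{AKP19}, for the solution $L^+b$.

Put $W=I-\frac12D^{-1}S$, $c=\frac12D^{-1}b$ and $R=\norm{x^*}_\infty$. By
diagonal dominance, both $W$ and $I-W$ have absolute row sums at most $1$. Hence
\begin{equation}\label{eq:c}
  c=x^*-Wx^*\qquad\text{and}\qquad\norm{c}_\infty\le R .
\end{equation}
The \emph{signed walk} $Z_0,Z_1,\dots$ starts at $Z_0=e_u$. From $\sigma e_v$,
where $\sigma=\pm1$, it moves to $\sigma\sgn(W_{vw})e_w$ with probability
$|W_{vw}|$ for each $w$. With the remaining probability it moves to the zero
vector and stays there. Thus, for every $y\in\R^n$,
\begin{equation}\label{eq:step}
  \E\big[\ip{Z_{t+1}}{y}\mid Z_0,\dots,Z_t\big]=\ip{Z_t}{Wy}.
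\end{equation}

\begin{algorithm}[H]
\caption{Estimating $x^*_u$ in an SDD system}\label{alg:sdd}
\begin{enumerate}
\item Let $s$ be as in Theorem~\ref{thm:sdd}, and let
$\ell=\lceil8\eps^{-2}s^2\ln(2s)\rceil$.
\item Run $\ell$ independent signed walks, and for each one compute
$Y=\sum_{t=0}^{s-1}\ip{Z_t}{c}$.
\item Return the average $\hat x_u$ of these $\ell$ values.
\end{enumerate}
\end{algorithm}

\begin{claim}\label{claim:bias}
$|\E Y-x^*_u|\le\eps R/2$.
\end{claim}

\begin{proof}
By \eqref{eq:step} and \eqref{eq:c},
$\E Y=\sum_{t<s}(W^tc)_u=x^*_u-(W^sx^*)_u$. Since
$W=D^{-1/2}(I-\frac12\tilde S)D^{1/2}$ and $b=2Dc$,
\[
  W^sx^*=2D^{-1/2}\,(I-\tfrac12\tilde S)^s\tilde S^+\,D^{1/2}c .
\]
The PSD matrix $\tilde S$ has unit diagonal and is similar to $D^{-1}S$, whose
absolute row sums are at most $2$. Its largest eigenvalue is therefore in
$[1,2]$, and all its non-zero eigenvalues are in $[1/\bk,2]$. It follows that
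$\norm{(I-\frac12\tilde S)^s\tilde S^+}\le\bk e^{-s/(2\bk)}$. Using
$\norm{c}_2\le\sqrt{\norm{b}_0}\,R$ and the choice of $s$, we get
\[
  |(W^sx^*)_u|\le2\sqrt\Delta\,\bk e^{-s/(2\bk)}\norm{c}_2
  \le2\bk\sqrt N e^{-s/(2\bk)}R\le\eps R/2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sdd}]
By \eqref{eq:c} we have $|Y|\le sR$, so Hoeffding's inequality~\cite{Hoe63} gives
\[
  \Pr\big[\,|\hat x_u-\E Y|>\eps R/2\,\big]\le2e^{-\ell\eps^2/(8s^2)}\le1/s .
\]
Claim~\ref{claim:bias} now yields the stated accuracy. The algorithm makes at
most $\ell s$ steps, each costing $O(f)$.
\end{proof}

\paragraph{Remark.}
The running time can be lowered to $O(f\eps^{-2}s^2\log s)$ by telescoping before
taking expectations. By \eqref{eq:c},
\[
  Y=x^*_u-\ip{Z_s}{x^*}+\sum_{t=0}^{s-1}\xi_t,
  \qquad\text{where }\xi_t=\ip{Z_{t+1}}{x^*}-\ip{Z_t}{Wx^*}.
\]
By \eqref{eq:step}, $\xi_t$ is a variable in $[-R,R]$ minus its conditional
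expectation given the past. The $\xi_t$ are therefore uncorrelated, each with
variance at most $R^2$, and $\Var Y\le(1+\sqrt s)^2R^2\le4sR^2$. By Chebyshev's
inequality, an average of $\lceil64s/\eps^2\rceil$ copies of $Y$ is within
$\eps R/2$ of $\E Y$ with probability at least $3/4$. The median of $O(\log s)$
such averages raises this probability to $1-1/s$.

{\small
\begin{thebibliography}{KWY26}

\bibitem[AKP19]{AKP19}
A.~Andoni, R.~Krauthgamer and Y.~Pogrow.
On solving linear systems in sublinear time.
In \emph{ITCS 2019}, LIPIcs 124, 3:1--3:19.
Theorem numbers refer to arXiv:1809.02995.

\bibitem[FL50]{FL50}
G.~E. Forsythe and R.~A. Leibler.
Matrix inversion by a Monte Carlo method.
\emph{Mathematical Tables and Other Aids to Computation}, 4:127--129, 1950.

\bibitem[FLP25]{FLP25}
W.~Feng, Z.~Li and P.~Peng.
Sublinear-time algorithms for diagonally dominant systems and applications to
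the Friedkin--Johnsen model. arXiv:2509.13112, 2025.

\bibitem[GL24]{GL24}
A.~Gr{\o}nlund and K.~G. Larsen.
An exponential separation between quantum and quantum-inspired classical
algorithms for linear systems. arXiv:2411.02087, 2024.

\bibitem[Gor69]{Gor69}
M.~I. Gordin.
The central limit theorem for stationary processes.
\emph{Doklady Akademii Nauk SSSR}, 188:739--741, 1969.

\bibitem[HHL09]{HHL09}
A.~W. Harrow, A.~Hassidim and S.~Lloyd.
Quantum algorithm for linear systems of equations.
\emph{Physical Review Letters}, 103:150502, 2009.

\bibitem[Hoe63]{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem[KWY26]{KWY26}
T.~C. Kwok, Z.~Wei and M.~Yang.
On solving asymmetric diagonally dominant linear systems in sublinear time.
In \emph{ITCS 2026}. arXiv:2509.13891.

\bibitem[Nis91]{Nis91}
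N.~Nisan.
CREW PRAMs and decision trees.
\emph{SIAM Journal on Computing}, 20(6):999--1007, 1991.

\end{thebibliography}
}

\end{document}
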